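\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\aILC}{a_\mu^{\rm (ILC)}}

\begin{document}

\begin{center}
{\Large\bf Size and Sign of the Bino Contribution to Muon $g-2$\\[0.3em]
from Slepton Masses and Tau Polarization at ILC}
\vskip 0.2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Existing proposals to reconstruct the Bino--smuon contribution to the muon
$g-2$ at ILC are limited by the stau mixing angle or the heavier stau mass,
and leave the sign undetermined. We show that neither quantity is needed if
the slepton soft masses are independent of the generation, as they are at
both published benchmark points. With the published input accuracies, the
uncertainty decreases from $13\,\%$ to $1.5\,\%$ at the original point, and
from $1.2\,\%$ to $0.43\,\%$ at the maximal-mixing point, where the Bino
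couplings are held fixed. If an arbitrary Yukawa-induced violation of
universality is allowed and the heavier stau mass is known to $1\GeV$, the
first result becomes $2.7\,\%$, while the gain at the second point is lost.
We also relate the sign of the contribution to a tau-mass effect in the tau
polarization. Rescaling a published detector study, we estimate that the two
signs are separated by about $3\sigma$ at the second point.
\end{abstract}

\section{Introduction}

The world average of the muon anomalous magnetic moment, $a_\mu=(g-2)/2$,
after the final Fermilab result \cite{FNAL} and the updated standard-model
(SM) prediction \cite{WP25} are
\begin{align}
 a_\mu^{\rm (exp)}&=(11\,659\,207.15\pm1.45)\times10^{-10},\\
 a_\mu^{\rm (SM)}&=(11\,659\,203.3\pm6.2)\times10^{-10}.
\end{align}
Their difference,
\begin{equation}
 \Delta a_\mu=(3.8\pm6.3)\times10^{-10},
 \label{eq:damu}
\end{equation}
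is compatible with zero. A supersymmetric (SUSY) contribution much larger
than the experimental error is nevertheless possible. For example,
Bino--slepton coannihilation allows values between $-12\times10^{-10}$ and
$11\times10^{-10}$ \cite{HNT}. If sleptons are discovered, both the size and
the sign of this contribution will have to be obtained from collider data.

Endo, Hamaguchi, Iwamoto, Kitahara and Moroi \cite{EHIKM} showed that the
Bino--smuon contribution can be reconstructed at the International Linear
Collider (ILC), with an accuracy of $13\,\%$ at their sample point. They
obtained the smuon left-right mixing from the two stau masses and the stau
mixing angle. The most precise result known to us is the Monte Carlo study of
Ref.~\cite{Stau22}. It follows the same strategy at a point with almost
maximal stau mixing, where the error of the angle drops out. There the mixing
parameter is found to $1.2\,\%$, and the contribution correspondingly to
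$\sim1\,\%$, with statistical errors only and fixed Bino couplings. In both
works the sign was chosen to match the anomaly of the time.
Equation~\eqref{eq:damu} no longer supports such a choice.

In this letter, we determine the mixing from the level repulsion that it
causes, which pushes the lighter stau below the smuons. The effect itself is
familiar. It has been used to bound the Bino contribution from above
\cite{Bino}, and it is a known obstacle to tests of slepton universality
\cite{Baer,ACL}. In particular, Ref.~\cite{Baer} constructed mass
combinations which are free from the tau Yukawa running, and found that the
stau mixing contaminates them. We turn this contamination into the
measurement. For the sign, we use the tau polarization in the stau decay
\cite{Nojiri}. Its dependence on the phase of the mixing through $m_\tau$ was
noticed in Ref.~\cite{Choi}, where it was judged to be almost always too weak
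to observe. We show that it fixes the sign of the Bino contribution, and that
it is sizable in the coannihilation region.

No event simulation is performed here. The numbers below follow from analytic
formulae and from the accuracies published in the quoted ILC studies.

\section{Framework}

We work in the setup of Ref.~\cite{EHIKM}. The sleptons and a Bino-like
neutralino $\chi$ of mass $M$ are light, and the other superparticles are
heavy. The relevant interaction is
\begin{equation}
 {\cal L}_{\rm int}=\frac{g_L}{\sqrt2}\,\bar\chi P_L\ell\,\tilde\ell_L^\dagger
 -\sqrt2\,g_R\,\bar\chi P_R\ell\,\tilde\ell_R^\dagger+{\rm h.c.}
\end{equation}
The effective couplings $g_{L,R}$ are common to the generations, but may
differ from the gauge coupling $g_Y$. We choose the phases of the fields so
that $M$, $m_\ell$, $g_L$ and $g_R$ are positive. The slepton mass matrix is
then
\begin{equation}
 {\cal M}^2_{\tilde\ell}=
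 \begin{pmatrix}
  m^2_{\tilde\ell LL} & -X_\ell e^{i\phi}\\
  -X_\ell e^{-i\phi} & m^2_{\tilde\ell RR}
 \end{pmatrix},\qquad X_\ell>0 .
\end{equation}
As in Refs.~\cite{EHIKM,Stau22}, the off-diagonal element is taken to be
proportional to the lepton mass, which holds for $|A_\ell|\ll|\mu|\tan\beta$.
Thus $\phi$ is common to the generations, and
\begin{equation}
 X_\mu=rX_\tau,\qquad r=m_\mu/m_\tau=0.0595 .
 \label{eq:scaling}
\end{equation}
We keep $\phi$ general in the formulae, and assume CP conservation,
$\cos\phi=\pm1$, in the numerical estimates.

The lighter eigenvector is $(\cos\theta_\ell,e^{-i\phi}\sin\theta_\ell)$ with
$0<\theta_\ell<\pi/2$, and
\begin{equation}
 X_\ell=\tfrac12(m_{\tilde\ell2}^2-m_{\tilde\ell1}^2)\sin2\theta_\ell .
 \label{eq:old}
\end{equation}
Writing the interaction of the eigenstates as
$\bar\chi(N^L_AP_L+N^R_AP_R)\ell\,\tilde\ell_A^\dagger$, we have
\begin{equation}
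 N^L_{1,2}=\frac{g_L}{\sqrt2}(\cos\theta_\ell,\,-\sin\theta_\ell),\qquad
 N^R_{1,2}=-\sqrt2\,g_Re^{i\phi}(\sin\theta_\ell,\,\cos\theta_\ell).
 \label{eq:N}
\end{equation}
With $y_A=m^2_{\tilde\mu A}$, the quantity to be reconstructed is
\cite{Moroi,EHIKM}
\begin{equation}
 \aILC=-\frac{m_\mu^2}{16\pi^2}\sum_{A}\frac{1}{y_A}
 \left[\frac{|N_A^L|^2+|N_A^R|^2}{12}F_1(x_A)
 +\frac{M\,{\rm Re}(N_A^LN_A^{R*})}{3m_\mu}F_2(x_A)\right],
 \label{eq:aILC}
\end{equation}
where $x_A=M^2/y_A$ and
\begin{align}
 F_1(x)&=\frac{2(1-6x+3x^2+2x^3-6x^2\ln x)}{(1-x)^4},\\
 F_2(x)&=\frac{3(1-x^2+2x\ln x)}{(1-x)^3}
 =6\int_0^1\frac{z(1-z)\,dz}{z+(1-z)x}.
\end{align}
We call the $F_1$ term $a_0$ and the $F_2$ term $a_{LR}$. From
Eqs.~\eqref{eq:old} and \eqref{eq:N},
${\rm Re}(N_A^LN_A^{R*})=\mp g_Lg_RX_\mu\cos\phi/(y_2-y_1)$ for $A=1,2$.
Hence, without expanding in the mixing,
\begin{equation}
 \aILC=a_0+a_{LR},\qquad
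 a_{LR}=\frac{g_Lg_R}{48\pi^2}\,m_\mu MK\,X_\mu\cos\phi ,
 \label{eq:aLR}
\end{equation}
where
\begin{equation}
 K=\frac{F_2(x_1)/y_1-F_2(x_2)/y_2}{y_2-y_1}
 =6\int_0^1\frac{z^2(1-z)}{d_1d_2}\,dz,\qquad d_A=zy_A+(1-z)M^2 .
 \label{eq:K}
\end{equation}
The integral shows that $K>0$, so that $a_{LR}$ has the sign of $\cos\phi$.
It also shows that
\begin{equation}
 k_A\equiv-\frac{\partial\ln K}{\partial\ln y_A}
\end{equation}
is an average of $zy_A/d_A$ with a positive weight. Therefore $0<k_A<1$.
Since $K$ is homogeneous of degree $-2$ in $(y_1,y_2,M^2)$, we also have
$\partial\ln(MK)/\partial\ln M=2(k_1+k_2)-3$.

\begin{table}[t]
\centering
\caption{Point A of Ref.~\cite{EHIKM} and point B (BLR1) of
Ref.~\cite{Stau22}. Dimensionful quantities are in powers of GeV. The lower
block is evaluated from the upper one with $g_L^2=g_R^2=0.128$ and $\phi=0$.
The quantities $u_A$ are defined in Eq.~\eqref{eq:u}.}
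\label{tab:points}
\vspace{0.5em}
\begin{tabular}{c|ccccccc}
\hline\hline
 & $m_{\tilde\mu1}$ & $m_{\tilde\mu2}$ & $m_{\tilde\tau1}$ &
 $m_{\tilde\tau2}$ & $M$ & $\cos\theta_\tau$ & \\
\hline
A & 126 & 200 & 108 & 210 & 90 & 0.933 & \\
B & 154.0 & 158.5 & 113.2 & 189.8 & 99.3 & 0.703 & \\
\hline\hline
 & $u_1$ & $u_2$ & $10^9K$ & $k_1$ & $k_2$ & $10^{10}a_{LR}$ & $10^{10}a_0$\\
\hline
A & 4215 & 28339 & 1.62 & 0.650 & 0.802 & 27.1 & $-0.9$\\
B & 10905 & 12311 & 1.57 & 0.70 & 0.71 & 30.8 & $-1.0$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:points} lists the two benchmark points. Both refer to
$\sqrt s=500\GeV$. The integrated luminosity is
$500\text{--}1000\,{\rm fb}^{-1}$ at A, and $1.6\,{\rm ab}^{-1}$ for each of
two beam polarizations at B.\footnote{The value $27.5\times10^{-10}$ quoted
for B in Ref.~\cite{Stau22} includes the photonic two-loop correction, which
Eq.~\eqref{eq:aILC} omits.}
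The points were designed for the former anomaly and are now disfavored by
Eq.~\eqref{eq:damu}. We keep them so that the methods can be compared with
equal inputs. The formulae are general, and a smaller contribution is
considered in Sec.~\ref{sec:rec}.

\section{More fun with ILC}

According to Eq.~\eqref{eq:aLR}, we need $X_\mu$, the masses in the loop, the
product $g_Lg_R$, and $\cos\phi$. We treat them in this order.

\subsection{Left-right mixing from level repulsion}
\label{sec:mix}

Let $L$ and $R$ be the diagonal elements of the smuon mass matrix. We write
those of the stau as
\begin{equation}
 m^2_{\tilde\tau LL}=L+\Delta_L+m_\tau^2-m_\mu^2,\qquad
 m^2_{\tilde\tau RR}=R+\Delta_R+m_\tau^2-m_\mu^2 .
\end{equation}
The $D$-terms are common to the generations, so $\Delta_{L,R}$ are just the
differences of the squared soft masses. We define the measurable quantities
\begin{equation}
 t_i=m_{\tilde\tau i}^2-m_\tau^2+m_\mu^2,\qquad u_A=y_A-t_1 .
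 \label{eq:u}
\end{equation}
The characteristic polynomial of the stau matrix vanishes at
$m^2_{\tilde\tau1}$, while that of the smuon matrix equals $u_1u_2$ at $t_1$.
These two statements read
\begin{align}
 (L+\Delta_L-t_1)(R+\Delta_R-t_1)-X_\tau^2&=0,
 \label{eq:chtau}\\
 (L-t_1)(R-t_1)-r^2X_\tau^2&=u_1u_2 .
 \label{eq:chmu}
\end{align}

Consider first universal soft masses, $\Delta_L=\Delta_R=0$. This is assumed
in the framework of Ref.~\cite{EHIKM} and in the definition of point B,
although neither work uses it to extract the mixing. Subtracting
Eq.~\eqref{eq:chtau} from Eq.~\eqref{eq:chmu} gives
$(1-r^2)X_\tau^2=u_1u_2$, and thus
\begin{equation}
 X_\mu=\frac{m_\mu}{\sqrt{m_\tau^2-m_\mu^2}}\,\sqrt{u_1u_2}\, .
 \label{eq:three}
\end{equation}
We call this the three-mass formula. It is exact at tree level for any mixing
angles, and involves only $m_{\tilde\mu1}$, $m_{\tilde\mu2}$ and
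$m_{\tilde\tau1}$. No stau cross section enters, and $\tilde\tau_2$ need not
be produced. As a check, it gives $X_\tau=11607\GeV^2$ at B, to be compared
with the input value $11606\GeV^2$ of Ref.~\cite{Stau22}. At A it gives
$X_\mu=651\GeV^2$, which agrees with the $645\GeV^2$ of Ref.~\cite{EHIKM}
within the rounding of the masses.

Next, we relax the assumption. Even if SUSY breaking is mediated universally,
the Yukawa couplings $Y_\ell$ generate $\Delta_{L,R}$. In the absence of
sizable neutrino Yukawa couplings, the one-loop renormalization group
equations are \cite{Baer}
\begin{equation}
 \frac{d\Delta_R}{d\ln Q}=2\,\frac{d\Delta_L}{d\ln Q}
 =\frac{Y_\tau^2S_\tau-Y_\mu^2S_\mu}{4\pi^2},
 \label{eq:RGE}
\end{equation}
where $S_\ell$ is the sum of $|A_\ell|^2$ and the squared soft masses of
$\tilde\ell_L$, $\tilde\ell_R$ and $H_d$. Universality at any one scale
therefore implies
\begin{equation}
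 \Delta_R=2\Delta_L .
 \label{eq:ratio}
\end{equation}
The threshold corrections of order $Y_\tau^2$ times the squared heavy-Higgs or
Higgsino mass obey the same relation. To see this, neglect the slepton masses
and electroweak breaking inside the loops. For each SU(2) component $i$, the
superpotential term $Y_\tau H_d^iL_iE$ and its trilinear counterpart are
symmetric under $L_i\leftrightarrow E$. At order $Y_\tau^2$, each component
then adds the same self-energy to $\tilde L_i$ and to $\tilde E$. The singlet
receives it from two components, and each member of the doublet from one.

The size of the violation need not be predicted, because the traces of the
mass matrices measure it:
\begin{equation}
 T\equiv t_1+t_2-y_1-y_2=\Delta_L+\Delta_R .
 \label{eq:T}
\end{equation}
With $\Delta_L=T/3$ and $\Delta_R=2T/3$, the two eigenvalue splittings become
\begin{equation}
\begin{split}
 (t_2-t_1)^2&=(R-L+T/3)^2+4X_\tau^2,\\
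 (y_2-y_1)^2&=(R-L)^2+4r^2X_\tau^2 .
\end{split}
\label{eq:fourexact}
\end{equation}
Eliminating $X_\tau$ leaves a quadratic equation for $R-L$. The chirality of
$\tilde\mu_1$, known from the polarized smuon cross sections, selects the
root. Thus four masses determine $X_\tau$, whatever the values of $\tan\beta$,
the mediation scale and the heavy masses. At A the smuon mixing is tiny, and
one may set $L=y_1$ and $R=y_2$ in the error propagation.
Equation~\eqref{eq:chtau} then gives the four-mass formula in the form
\begin{equation}
 X_\tau^2\simeq(u_1+T/3)(u_2+2T/3).
 \label{eq:four}
\end{equation}

Two comments concern the choice between the formulae.
(i) By Eq.~\eqref{eq:four}, a small $T$ changes $\ln X_\mu$ by $\omega T$,
where
\begin{equation}
 \omega=\frac1{6u_1}+\frac1{3u_2}=5.13\times10^{-5}\GeV^{-2}
 \label{eq:omega}
\end{equation}
at A. At B, both factors in Eq.~\eqref{eq:chtau} are close to $X_\tau$, and
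$\omega\simeq1/(2X_\tau)=4.3\times10^{-5}\GeV^{-2}$. The three-mass formula
is therefore good to $0.5\,\%$ for $|T|\lesssim100\GeV^2$.
(ii) For a mediation scale $\Lambda$, the leading logarithm of
Eq.~\eqref{eq:RGE} gives
\begin{equation}
 T\simeq-50\GeV^2\left(\frac{\tan\beta}{5}\right)^2
 \frac{S_\tau}{(300\GeV)^2}\,\frac{\ln(\Lambda/Q)}{5}.
\end{equation}
The condition in (i) is thus a real restriction on the model. For large
$\tan\beta$, a TeV-scale $m_{H_d}$ or a high mediation scale, the four-mass
formula should be used.

\subsection{Mass measurements}

We adopt the accuracies of the earlier analyses without improving them. At
both points we take \cite{EHIKM}
\begin{equation}
 \delta m_{\tilde\mu1}=\delta m_{\tilde\mu2}=0.2\GeV,\qquad
 \delta M=0.1\GeV .
\end{equation}
For the lighter stau, we use $\delta m_{\tilde\tau1}/m_{\tilde\tau1}=0.1\,\%$
at A \cite{Bechtle,EHIKM} and $\delta m_{\tilde\tau1}=0.2\GeV$ at B
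\cite{Stau22}.\footnote{The latter error is statistical. The straight-line
endpoint fit of Ref.~\cite{Stau22} returns a mass $0.4\GeV$ below the input.
If this is a bias of the fit function, it has to be calibrated, since it would
shift our result by $0.8\,\%$.}
Equation~\eqref{eq:three} then gives
\begin{equation}
 \frac{\delta X_\mu}{X_\mu}=0.69\,\%\quad({\rm A}),\qquad
 0.55\,\%\quad({\rm B}),
\end{equation}
in place of $12\,\%$ \cite{EHIKM} and $1.2\,\%$ \cite{Stau22}.

For the four-mass formula at A we need $m_{\tilde\tau2}$ as well. The
$3\,\%$ endpoint measurement is too weak to give any gain. We use
$\delta m_{\tilde\tau2}=1\GeV$, which is the threshold-scan accuracy of
Ref.~\cite{Grannis} quoted in Ref.~\cite{EHIKM} for a $206\GeV$ stau and
$1000\,{\rm fb}^{-1}$. The same input helps Eq.~\eqref{eq:old} much less,
because the $9\,\%$ error of $\sin2\theta_\tau$ remains.

\subsection{Coupling measurement}

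The gaugino couplings are measured in selectron production \cite{NFT,EHIKM}.
Only their product enters $a_{LR}$, and a single process determines it. For
left-handed electrons and left-handed positrons,
$e^-e^+\to\tilde e_L^-\tilde e_R^+$ proceeds by $t$-channel neutralino
exchange. The squared amplitude is $(g_Lg_R)^2M^2s/(t-M^2)^2$. The limits of
$t$ satisfy $t_++t_-=m_{\tilde eL}^2+m_{\tilde eR}^2-s$ and
$t_+t_-=m_{\tilde eL}^2m_{\tilde eR}^2$. Integration with $dt/(16\pi s^2)$
yields
\begin{equation}
 \sigma_{LR}=\frac{(g_Lg_R)^2}{16\pi s}\,
 \frac{M^2\,(t_+-t_-)}{sM^2+(m_{\tilde eL}^2-M^2)(m_{\tilde eR}^2-M^2)} .
\end{equation}
Selectron mass errors of $0.2\GeV$ change the extracted product by less than
$0.1\,\%$. Its relative error is therefore half that of $\sigma_{LR}$. The
separate errors of $g_L$ and $g_R$ affect only the small term $a_0$.

For point A, Ref.~\cite{EHIKM} quotes
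$\delta\sigma_{LR}/\sigma_{LR}\simeq2\,\%$ from Ref.~\cite{LHCLC}. It also
assigns $0.9\,\%$ to the coupling for the exchange of Winos and Higgsinos
heavier than $500\GeV$. In quadrature these give
\begin{equation}
 \delta(g_Lg_R)/(g_Lg_R)=1.35\,\% .
 \label{eq:dG}
\end{equation}
At B we hold the couplings fixed, as Ref.~\cite{Stau22} does.

\subsection{Determination of the sign}

A common phase rotation of $\ell_R$ and $\tilde\ell_R$ leaves the gauge and
Bino interactions unchanged, and moves $\phi$ into the lepton mass. Hence no
rate for leptons of definite helicity depends on $\phi$ when the lepton mass
is neglected. This is why the observables of Refs.~\cite{EHIKM,Stau22} leave
a twofold ambiguity. To resolve it, we keep $m_\tau$ in
$\tilde\tau_1^-\to\tau^-\chi$.

In the stau rest frame, let $p$ be the decay momentum and define
$w_\pm=(E_\tau\pm p)(E_\chi\pm p)$. Then
\begin{equation}
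 w_++w_-=W\equiv m_{\tilde\tau1}^2-M^2-m_\tau^2,\qquad
 w_+w_-=m_\tau^2M^2 ,
\end{equation}
so that $w_+-w_-=W\sqrt{1-\epsilon^2}$ with
\begin{equation}
 \epsilon=\frac{2m_\tau M}{W}.
\end{equation}
For a compressed spectrum,
$\epsilon\simeq m_\tau/(m_{\tilde\tau1}-M)$, which is much larger than
$m_\tau/M$. The chiral components of a helicity spinor are $\sqrt{E\pm p}$,
with a relative minus sign in $v_\chi$. For tau helicity $\pm\frac12$, the
amplitude $\bar u_\tau(N_1^{L*}P_R+N_1^{R*}P_L)v_\chi$ thus gives
\begin{equation}
 \Gamma_\pm\propto\left|N_1^R\sqrt{w_\pm}-N_1^L\sqrt{w_\mp}\right|^2 .
\end{equation}
Using ${\rm Re}(N_1^LN_1^{R*})=-|N_1^LN_1^R|\cos\phi$ from Eq.~\eqref{eq:N},
we find
\begin{align}
 \Gamma_++\Gamma_-&\propto(|N_1^L|^2+|N_1^R|^2)\,W
 +4m_\tau M|N_1^LN_1^R|\cos\phi,\\
 \Gamma_+-\Gamma_-&\propto(|N_1^R|^2-|N_1^L|^2)\,W\sqrt{1-\epsilon^2}.
\end{align}
The first line agrees with the usual spin-summed trace. The ratio is the
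polarization in the stau rest frame,
\begin{equation}
 P_\tau=\frac{P_0\sqrt{1-\epsilon^2}}{1+\epsilon\sqrt{1-P_0^2}\,\cos\phi},
 \qquad
 P_0=\frac{4g_R^2\sin^2\theta_\tau-g_L^2\cos^2\theta_\tau}
          {4g_R^2\sin^2\theta_\tau+g_L^2\cos^2\theta_\tau}.
 \label{eq:P}
\end{equation}
The same $\cos\phi$ appears in Eq.~\eqref{eq:aLR}, multiplied there by a
positive factor. For any spectrum with $0<|P_0|<1$ in which the decay is
open, it follows that
\begin{equation}
 a_{LR}>0\quad\Longleftrightarrow\quad|P_\tau|<|P_0|\sqrt{1-\epsilon^2}.
 \label{eq:sign}
\end{equation}
Universality of the soft masses has not been used.

At B, we have $\epsilon=0.120$ and $P_0=0.607$, and therefore
\begin{equation}
 P_\tau=\begin{cases}0.551,& a_{LR}>0,\\ 0.666,& a_{LR}<0.\end{cases}
 \label{eq:PB}
\end{equation}
The error of these predictions is essentially
$\delta P_0=(1-P_0^2)\,\delta\ln[(g_R/g_L)\tan\theta_\tau]$. The result
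$\cos\theta_\tau=0.703\pm0.010$ of Ref.~\cite{Stau22} gives
$\delta P_0=0.018$. If Eq.~\eqref{eq:dG} and $\delta g_R/g_R=1\,\%$
\cite{EHIKM} are also applied, $g_R/g_L$ is uncertain by $2.4\,\%$, and
$\delta P_0=0.023$.

The experimental error can only be estimated. The full simulation of
Ref.~\cite{Bechtle} obtains $\delta P_\tau=0.05$ in the $\tau\to\rho\nu$
channel from $7.92\times10^4$ produced $\tilde\tau_1$ pairs. Its masses,
$(m_{\tilde\tau1},M)=(107.9,97.7)\GeV$, are close to those of B, where
$2.87\times10^5$ pairs are produced \cite{Stau22}. Assuming the same
sensitivity per produced pair, we get $\delta P_\tau=0.026$. The two values in
Eq.~\eqref{eq:PB} are then separated by $3.6\sigma$ with fixed couplings, and
by $3.3\sigma$ with the coupling errors. If only the cleaner sample with
right-handed electrons ($1.39\times10^5$ pairs) is usable, the latter becomes
$2.6\sigma$.

At A, the two predictions are $-0.232$ and $-0.276$. The same rescaling to the
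$2.7\times10^4$ pairs of Ref.~\cite{EHIKM} gives $\delta P_\tau\simeq0.09$, so
the sign remains unresolved there.

\subsection{Reconstruction of the contribution to muon $g-2$}
\label{sec:rec}

Inserting Eq.~\eqref{eq:three} into Eq.~\eqref{eq:aLR}, we arrive at
\begin{equation}
 \aILC=a_0+\frac{g_Lg_R}{48\pi^2}\,
 \frac{m_\mu^2\,MK}{\sqrt{m_\tau^2-m_\mu^2}}\,\sqrt{u_1u_2}\,\cos\phi .
 \label{eq:master}
\end{equation}
The sensitivities $c_m=\partial\ln|a_{LR}|/\partial m$ are, for an arbitrary
spectrum,
\begin{equation}
\begin{split}
 c_{\tilde\mu A}&=\frac{m_{\tilde\mu A}}{u_A}-\frac{2k_A}{m_{\tilde\mu A}},
 \qquad
 c_{\tilde\tau1}=-m_{\tilde\tau1}\left(\frac1{u_1}+\frac1{u_2}\right),\\
 c_M&=\frac{2(k_1+k_2)-3}{M}.
\end{split}
\label{eq:c}
\end{equation}
The two terms of $c_{\tilde\mu A}$ have opposite signs: a heavier smuon
suppresses the loop, but implies a larger mixing. At both points this makes
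$\aILC$ better determined than $X_\mu$. For the four-mass formula,
Eqs.~\eqref{eq:T} and \eqref{eq:omega} add $2\omega m_{\tilde\tau i}$ to
$c_{\tilde\tau i}$ and $-2\omega m_{\tilde\mu A}$ to $c_{\tilde\mu A}$.

The variation of $a_0$ is negligible. For independent mass errors,
\begin{equation}
 \left.\frac{\delta\aILC}{\aILC}\right|_{\rm masses}
 =\rho\,\Big[\sum_m(c_m\,\delta m)^2\Big]^{1/2},\qquad
 \rho=\frac{a_{LR}}{\aILC}\simeq1.035 .
\end{equation}
The endpoint measurements are in fact correlated through $M$. By the triangle
inequality for standard deviations, $\rho\sum_m|c_m|\,\delta m$ bounds the
error for any correlation. Both values are given in Table~\ref{tab:errors}.

\begin{table}[t]
\centering
\caption{Sensitivities $c_m$ in $\%/{\rm GeV}$, input errors $\delta m$ in
GeV, and the resulting relative error of $\aILC$ at fixed couplings.}
\label{tab:errors}
\vspace{0.5em}
\begin{tabular}{l|rr|rr|rr}
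\hline\hline
 & \multicolumn{2}{c|}{A, three masses} & \multicolumn{2}{c|}{A, four masses}
 & \multicolumn{2}{c}{B, three masses}\\
 & $c_m$ & $\delta m$ & $c_m$ & $\delta m$ & $c_m$ & $\delta m$\\
\hline
$m_{\tilde\mu1}$  & $1.96$  & 0.2   & $0.67$  & 0.2   & $0.50$  & 0.2\\
$m_{\tilde\mu2}$  & $-0.10$ & 0.2   & $-2.15$ & 0.2   & $0.39$  & 0.2\\
$m_{\tilde\tau1}$ & $-2.94$ & 0.108 & $-1.84$ & 0.108 & $-1.96$ & 0.2\\
$m_{\tilde\tau2}$ & --      & --    & $2.15$  & 1.0   & --      & --\\
$M$               & $-0.11$ & 0.1   & $-0.11$ & 0.1   & $-0.18$ & 0.1\\
\hline
Independent errors & \multicolumn{2}{c|}{$0.52\,\%$} &
 \multicolumn{2}{c|}{$2.3\,\%$} & \multicolumn{2}{c}{$0.43\,\%$}\\
Worst correlation & \multicolumn{2}{c|}{$0.77\,\%$} &
 \multicolumn{2}{c|}{$3.0\,\%$} & \multicolumn{2}{c}{$0.61\,\%$}\\
\hline\hline
\end{tabular}
\end{table}

Adding the coupling error \eqref{eq:dG} at A, we obtain for universal soft
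masses
\begin{equation}
 \frac{\delta\aILC}{\aILC}=
 \begin{cases}
  1.5\,\%, & \text{A, coupling error included},\\
  0.43\,\%, & \text{B, couplings fixed}.
 \end{cases}
 \label{eq:result}
\end{equation}
The earlier results under the same treatment of the couplings are $13\,\%$
\cite{EHIKM} and, from the mixing parameter alone, $1.2\,\%$ \cite{Stau22}.
At A the couplings have replaced the mixing as the dominant error. Even with
$3\,\%$ for the coupling, the most pessimistic value admitted in
Ref.~\cite{EHIKM}, the total is only $3.1\,\%$.

If $T$ is left free, the total error at A is $2.7\,\%$. With the same inputs,
including the threshold scan, Eq.~\eqref{eq:old} gives $9.5\,\%$. It would
still give about $5\,\%$ if the higher-luminosity accuracy
$\delta\cos2\theta_\tau=0.028$ of Ref.~\cite{Stau22} were carried over to A.
At B, in contrast, Eq.~\eqref{eq:fourexact} reduces to
$X_\tau\simeq(t_2-t_1)/2$. With $T$ free, we then improve on
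Ref.~\cite{Stau22} only through the sign.

The advantage matters more for a contribution of the size allowed today. Let
us keep the smuon and neutralino masses of A and take
$m_{\tilde\tau1}=123\GeV$. Then $u_1=750\GeV^2$, $u_2=24874\GeV^2$,
$\aILC=9.8\times10^{-10}$ and $\cos2\theta_\tau=0.94$. The accuracy of
Ref.~\cite{EHIKM} corresponds to $\delta\cos2\theta_\tau\simeq0.05$, so this
mixing would be only about $1\sigma$ from zero. With unchanged relative mass
accuracies and $\rho=1.09$, Eq.~\eqref{eq:c} gives an error of $4\,\%$. The
four-mass formula gives $11\,\%$.

Finally, we specify what these errors cover. Like those of
Refs.~\cite{EHIKM,Stau22}, they are the errors propagated into the
Bino--smuon contribution through lowest-order relations. Two further effects
enter a comparison with Eq.~\eqref{eq:damu}.
(i) Unobserved Winos and Higgsinos also contribute to the muon $g-2$. At A,
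their share is below $4\,\%$ ($1\,\%$) if they are heavier than
$1\,{\rm TeV}$ ($1.5\,{\rm TeV}$) \cite{EHIKM}.
(ii) Loops of the light particles shift the central value. They include the
two-loop terms of the muon $g-2$ discussed in Ref.~\cite{EHIKM}, and the QED
running of $r$, which is about $1\,\%$. They also correct
Eq.~\eqref{eq:three}. By power counting, we expect relative terms of order
$\alpha_2/4\pi$ and shifts of $u_A$ of order
$X_\tau^2/(16\pi^2v^2)\sim10\GeV^2$, with $v=246\GeV$. These corrections are
calculable from the measured spectrum, but we have not computed them.

\section{Summary and Discussion}

We have expressed the Bino--smuon contribution to the muon $g-2$ through
slepton masses instead of the stau mixing angle. For universal soft masses,
the two smuon masses and the lighter stau mass fix the left-right mixing. With
the published ILC accuracies, the reconstruction error falls from $13\,\%$ to
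$1.5\,\%$ at the point of Ref.~\cite{EHIKM}, and from $1.2\,\%$ to $0.43\,\%$
at that of Ref.~\cite{Stau22}. At the former point, the absolute error goes
from $3.4\times10^{-10}$ to $0.4\times10^{-10}$. It thereby drops below the
error of the measured $a_\mu$.

This gain uses a relation between the generations which the earlier
extractions did not need. The relation can be weakened to
Eq.~\eqref{eq:ratio}, which is preserved by the one-loop Yukawa corrections.
An improvement by a factor of $3.5$ then survives at the first point, though
none survives at maximal mixing. Other sources of non-universality, such as
large neutrino Yukawa couplings, are not covered. They can be tested by
comparing Eq.~\eqref{eq:fourexact} with the measured stau mixing angle, which
is no longer an input.

The sign of the contribution is given by the criterion \eqref{eq:sign}, which
does not depend on the universality of the soft masses. Its estimated
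significance of about $3\sigma$ rests on rescaling a study of a nearby
spectrum. A dedicated simulation that keeps the tau mass in the decay
amplitude is needed to confirm it. Together with the one-loop correction to
Eq.~\eqref{eq:three}, this is the natural next step.

\end{document}
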